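# Darboux solutions of the noncommutative Langmuir lattice: the zero background and the periodic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express all additive Darboux transformations of the noncommutative Langmuir lattice, for every seed, through quasideterminants. For matrix fields we determine exactly which solutions arise from the zero seed, by a rationality condition on the Riccati equation, and we solve their Cauchy problem. We also prove that two periodic matrix solutions are related by a Darboux transformation if and only if they have the same spectral curve. The curve may be singular, reducible or non-reduced, and the fields need not be invertible.

## 1 Introduction

The lattice
$$\dot u_n=u_{n-1}u_n-u_nu_{n+1},\qquad n\in\mathbb Z, \tag{1}$$
with scalar fields, models energy transfer in a spectrum of Langmuir waves [1]. It is also known as the Volterra or Kac–van Moerbeke lattice [2]. Sall' [3] showed that for noncommuting fields it is the compatibility condition of
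$$\psi_{n-1}+u_n\psi_{n+1}=\lambda\psi_n,\qquad \dot\psi_n=-u_nu_{n+1}\psi_{n+2}. \tag{2}$$
From a particular solution $\varphi$ of (2) he obtained the Darboux transformation (DT)
$$u_n[1]=\varphi_{n-2}\varphi_n^{-1}\,u_n\,\varphi_{n+1}\varphi_{n-1}^{-1}. \tag{3}$$
Quasideterminant iterations of such maps for the non-Abelian Toda lattice appear in [4], and binary DTs for matrix Volterra lattices in [5]. Further non-Abelian Darboux matrices are constructed in [6]. These works produce families of solutions. To our knowledge, the full set of solutions of (1) reachable from a given seed has not been determined.

The map (3) fixes the zero solution. Mahmood and Iqbal [7] therefore proposed the additive rule $u_n[1]=u_n-\lambda\varphi_n\varphi_{n-1}^{-1}$, with the aim of generating all solutions from the zero background. That rule does not achieve this aim. At $u=0$, system (2) gives $\varphi_{n-1}=\lambda\varphi_n$, so the only output is the constant $-1$. For other seeds the output need not be a solution. Take $u=1$, $\lambda=2$ and $\varphi_n=(n-2t)e^{-t}$. The rule gives $-1-2/y$ with $y=n-1-2t$, and the two sides of (1) become $-4/y^2$ and $4(y+2)/(y^3-y)$.

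In this article we solve the problem raised in [7]. We show that every additive $N$-fold DT of every seed has the form
$$u_n[N]=u_n+w_n-w_{n-1}, \tag{4}$$
where $w_n$ is an explicit quasideterminant (Theorem 1). For matrix fields we describe all solutions generated from zero (Theorem 2) and characterize their initial data (Theorem 3). For periodic matrix fields we show that the spectral curve is a complete Darboux invariant (Theorem 4).

Several of our tools are classical. Quasideterminant formulas for an operator with prescribed kernel are due to Etingof, Gelfand and Retakh [8]. Describing dressings by spaces of exponential polynomials goes back to Wilson [9]; see also [10] and, for difference operators, [11]. Continued fractions for open chains were introduced by Moser [12], and spectral curves of periodic chains are treated in [13, 14]. When the curve is reduced, the existence of an intertwiner in Theorem 4 is standard linear algebra. The main new step there concerns non-reduced curves, which include the curve of the matrix zero seed.

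## 2 Noncommutative Darboux solutions for an arbitrary seed

Let $\mathcal A$ be a unital complex Banach algebra, and let $\mathcal R$ be the ring of germs at $t=0$ of analytic $\mathcal A$-valued functions. A solution is a sequence $u_n\in\mathcal R$ satisfying (1). It is determined by the values $u_n(0)$, since (1) then fixes all Taylor coefficients.

Write $\partial=d/dt$ and $(S\psi)_n=\psi_{n+1}$, and put
$$L=S^{-1}+u_nS,\qquad B=-u_nu_{n+1}S^2,\qquad A=L^2+B=S^{-2}+u_{n-1}+u_n .$$
Then (1) reads $\dot L=[B,L]=[A,L]$. A *banded operator* is a finite sum $\sum_kc^{(k)}_nS^k$. Tildes denote objects built from a second sequence $\tilde u$.

**Definition.** A *Darboux transformation* from $u$ to $\tilde u$ is a banded operator $W$ such that
$$\tilde LW=WL,\qquad \dot W=\tilde BW-WB, \tag{5}$$
and such that $W|_{t=0}Z\ne0$ for every nonzero banded $Z$ with coefficients in $\mathcal A$. It is *additive and $N$-fold*, $N\ge1$, if
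$$W=S^{-2N}+c_n^{(1)}S^{-2N+2}+\dots+c_n^{(N)}. \tag{6}$$

For (6) the condition on $Z$ holds automatically, as one sees from the lowest diagonal of $WZ$. The map (3) corresponds to $W=S^{-2}-\varphi_{n-2}\varphi_n^{-1}$.

We now pass from difference operators in $n$ to differential operators in $t$. Set
$$X_n=\partial-u_n,\qquad Y_n=\partial-u_n-u_{n-1}.$$
Multiplying out gives
$$Y_{n-1}X_n-X_{n-2}Y_n=\dot u_{n-1}-u_{n-2}u_{n-1}+u_{n-1}u_n. \tag{7}$$
The equation $\dot\phi=A\phi$ says that $\phi_{n-2}=Y_n\phi_n$. It implies $(L\phi)_{n-1}=X_n\phi_n$. On its solutions, (6) acts as $(W\phi)_n=D_n\phi_n$, where $D_n$ is a monic differential operator of order $N$. The operators $1,\ Y_n,\ Y_{n-2}Y_n,\dots$ form a basis of the left $\mathcal R$-module $\mathcal R[\partial]$. Hence $W\mapsto(D_n)$ is a bijection from operators (6) onto sequences of monic operators of order $N$.

**Lemma 1.** *Let $u$ be a solution. An operator (6) satisfies (5) if and only if, for all $n$,*
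$$\tilde X_nD_n=D_{n-1}X_n,\qquad \tilde Y_nD_n=D_{n-2}Y_n. \tag{8}$$

*Proof.* Given $\tilde LW=WL$, we may replace $B,\tilde B$ by $A,\tilde A$ in (5). Fix $m$, and define elements of $\mathcal R[\partial]$ by $\phi_m=1$ and $\phi_{n-2}=Y_n\phi_n$ for $n=m,m-2,\dots$. By (7), the sequence $L\phi$ obeys the same recursion on the sites $m-1,m-3,\dots$. Therefore
$$\big((\dot W+WA-\tilde AW)\phi\big)_m=\tilde Y_mD_m-D_{m-2}Y_m,$$
$$\big((\tilde LW-WL)\phi\big)_{m-1}=D_{m-2}Y_m+\tilde u_{m-1}D_m-D_{m-1}X_m .$$
When the first expression vanishes, the second equals $\tilde X_mD_m-D_{m-1}X_m$. Both rows involve only the linearly independent elements $\phi_m,\phi_{m-2},\dots$. So each row vanishes exactly when its value on $\phi$ does. ∎

An *$N$-chain* over $u$ is a sequence of rows $\Phi_n\in\mathcal R^{1\times N}$ with two properties. First, the Wronski matrix $\Theta_n$, with rows $\Phi_n,\dot\Phi_n,\dots,\Phi_n^{(N-1)}$, is invertible. Second,
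$$X_n\Phi_n=\Phi_{n-1}\alpha_n,\qquad Y_n\Phi_n=\Phi_{n-2}\beta_n \tag{9}$$
for some constant $N\times N$ matrices $\alpha_n,\beta_n$ over $\mathcal A$. These matrices may be singular. Define
$$w_n=\begin{vmatrix}\Phi_n&0\\ \vdots&\vdots\\ \Phi_n^{(N-2)}&0\\ \Phi_n^{(N-1)}&1\\ \Phi_n^{(N)}&\boxed{0}\end{vmatrix}=-\Phi_n^{(N)}\Theta_n^{-1}(0,\dots,0,1)^T. \tag{10}$$

**Theorem 1.** *Let $u$ be any solution. For every $N$-chain over $u$, formulas (4) and (10) give a solution $\tilde u=u[N]$ and an additive $N$-fold DT from $u$ to $\tilde u$. Every additive $N$-fold DT of $u$ arises in this way. Its chain is unique up to $\Phi_n\mapsto\Phi_ng_n$ with constant invertible $g_n$.*

*Proof.* Since $\Theta_n$ is invertible, no nonzero operator of order less than $N$ annihilates $\Phi_n$. There is exactly one monic operator $D_n$ of order $N$ that does, and $D_n=\partial^N+w_n\partial^{N-1}+\cdots$.

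By (9), the operators $D_{n-1}X_n$ and $D_{n-2}Y_n$ annihilate $\Phi_n$. Right division by $D_n$ therefore leaves no remainder. Comparing coefficients of $\partial^N$ identifies the quotients as $\tilde X_n$ and $\tilde Y_n$, with $\tilde u$ given by (4). Thus (8) holds, and
$$(\tilde Y_{n-1}\tilde X_n-\tilde X_{n-2}\tilde Y_n)D_n=D_{n-3}(Y_{n-1}X_n-X_{n-2}Y_n)=0 .$$
As $D_n$ is monic, (7) shows that $\tilde u$ is a solution. Lemma 1 supplies $W$.

Conversely, given $W$, let $\Phi_n$ solve $D_n\Phi_n=0$ with $\Theta_n(0)=1$. Every solution of $D_nf=0$ is $\Phi_nc$ for a constant column $c$. Hence (8) implies (9), and the uniqueness statement follows as well. ∎

The construction of $\tilde u$ from a chain is purely algebraic. It is valid in any ring with a derivation, including the setting $[u_n,t]\neq0$ of [7].

Sall's map (3) is the case $\Phi_n=e^{\lambda^2t}\varphi_n$, $\alpha_n=\lambda$, $\beta_n=1$. If the seed is zero and all $\beta_n$ are invertible, then (9) gives $\Phi_{n-2}=\Phi_{n-1}\alpha_n\beta_n^{-1}$. All the $D_n$ then coincide and $\tilde u=0$. So every nonzero solution obtained from zero requires a singular $\beta_n$.

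## 3 Darboux solutions in the zero background

In Sections 3–6 the fields are complex $d\times d$ matrices. Take the zero seed, write $u$ for the transformed solution, and put $r=Nd$. Let $F_n$ be the $r$-dimensional space of vector functions spanned by the columns of $\Phi_n$. Now $X_n=Y_n=\partial$, so (9) becomes
$$\partial F_n\subset F_{n-1}\cap F_{n-2}. \tag{11}$$
By Theorem 1, additive $N$-fold DTs of zero correspond bijectively to sequences of $r$-dimensional spaces satisfying (11) and $\det\Theta_n(0)\neq0$. The resulting solution is $u_n=w_n-w_{n-1}$.

**Theorem 2.** *Let $u$ be an additive $N$-fold transform of zero.*

1. *All the $F_n$ lie in one finite-dimensional space of exponential polynomials, with at most $r$ distinct nonzero exponents. In particular, every $u_n$ is meromorphic on $\mathbb C$.*
2. *All but at most $r(4r+1)$ of the fields $u_n$ are rational in $t$.*
3. *No $2N+1$ consecutive matrices $u_n(0)$ are invertible.*

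*Proof.* Iterating (11) gives $\partial^jF_n\subset F_{n-k}$ whenever $j\le k\le2j$. For $f\in F_n$, the $r+1$ functions $f^{(r)},\dots,f^{(2r)}$ thus lie in $F_{n-2r}$ and are linearly dependent. Hence
$$\partial^rg(\partial)f=0\quad\text{for some scalar polynomial } g\ne0,\ \deg g\le r. \tag{12}$$
It follows that $f=\pi f+p$. Here $\pi f$ is an exponential polynomial with only nonzero exponents, and $p$ is a polynomial of degree less than $2r$. Also $g(\partial)\pi f=0$.

The smallest $\partial$-invariant space containing $\pi f$ has dimension at most $r$, and $\partial$ is invertible on it. It is therefore spanned by $f^{(2r)},\dots,f^{(3r-1)}$, all of which lie in $F_{n-4r}$.

Let $E_n$ be the smallest $\partial$-invariant space containing $\pi F_n$. Let $\mathcal P$ be the space of vector polynomials of degree less than $2r$. We have shown that
$$E_{n+4r}\subset F_n\subset E_n\oplus\mathcal P .$$
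In particular $\dim E_n\le r$. By (11), $E_n=\partial E_n\subset E_{n-1}$. The nested sequence $E_n$ thus has at most $r$ jumps, and its union has dimension at most $r$. This proves part 1.

If $E_n=E_{n+4r}$, then $F_n=E_n\oplus(F_n\cap\mathcal P)$. We can then choose $\Phi_n=Q(t)e^{tJ}$, with $Q$ polynomial and $J$ constant and diagonal. The factor $e^{tJ}$ cancels in (10), so $w_n$ is rational. Hence $u_n$ is rational whenever $E_{n-1}=E_{n+4r}$. Each jump violates this equality for $4r+1$ values of $n$, which proves part 2.

For part 3, write $D_n=\sum_kw_{n,k}\partial^{N-k}$, with $w_{n,0}=1$ and $w_{n,N+1}=0$. Subtracting the two relations (8) gives $u_nD_{n+1}=(D_n-D_{n-1})\partial$, that is,
$$u_nw_{n+1,k}=w_{n,k+1}-w_{n-1,k+1},\qquad 0\le k\le N. \tag{13}$$
Suppose that $u_0,\dots,u_{2N}$ are invertible. Induction on $j$ gives $w_{n,N-j}=0$ for $2j+1\le n\le 2N+1$. For $j=N$ this contradicts $w_{n,0}=1$. ∎

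In particular, the zero seed never produces an exponentially localized soliton travelling along the whole lattice.

## 4 NC Riccati equation

We next decide from the initial data alone whether a solution comes from zero. By (2), the ratio $R_n=\psi_n\psi_{n-1}^{-1}$ satisfies the discrete Riccati equation $1+u_nR_{n+1}R_n=\lambda R_n$. Set $t=0$, $z=\lambda^{-2}$ and $m_n=\lambda R_n$. The equation becomes
$$m_n=1+z\,u_n(0)\,m_{n+1}m_n .$$
It has a unique solution in formal power series in $z$, namely the noncommutative continued fraction $m_n=(1-zu_n(0)m_{n+1})^{-1}$. Define the *Riccati products* by $M_0=1$ and $M_n=m_nM_{n-1}$ for all $n\in\mathbb Z$. They satisfy
$$M_n-M_{n-1}=z\,u_n(0)M_{n+1}. \tag{14}$$

**Theorem 3.** *For a matrix solution $u$, the following are equivalent.*

- *(a) There is an additive DT from $0$ to $u$.*
- *(b) There is a DT from $0$ to $u$.*
- *(c) The entries of all the $M_n$ are rational in $z$, with numerators and denominators of degree bounded independently of $n$.*

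*Proof.* Clearly (a) implies (b).

*(b) implies (c).* At $t=0$, apply $W$ to the sequence $\lambda^{-n}$ and write the result as $\lambda^{-n}p_n$. The $p_n$ are matrix Laurent polynomials in $\lambda$, with exponents in a fixed range. They satisfy (14), because $LW=WS^{-1}$.

The differences $p_n-M_np_0$ also satisfy (14). Suppose that they are not all zero, and take the lowest power of $\lambda^{-1}$ occurring in any of them. By (14), its coefficient does not depend on $n$. This is impossible, since the difference vanishes at $n=0$. Hence $p_n=M_np_0$.

If $\det p_0\equiv0$, then $p_0Z(\lambda)=0$ for a nonzero polynomial matrix $Z$. Then $p_nZ=0$ for all $n$, so $WZ(S^{-1})=0$, contrary to the definition of a DT. Therefore $M_n=p_np_0^{-1}$, which gives (c).

*(c) implies (a).* Let $\delta_k$ be the least common denominator of the entries of $M_k$ and $M_{k+1}$, normalized by $\delta_k(0)=1$. By (14), $\delta_{k-1}$ divides $\delta_k$. The degrees are bounded, so $\delta_k$ equals a fixed polynomial $\delta$ for large $k$. All the $\delta M_n$ are then polynomials, of degree at most some $N\geq1$, with constant term $1$.

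The polynomials $q_n(x)=x^N(\delta M_n)(1/x)$ are monic of degree $N$, and
$$xq_n-xq_{n-1}=u_n(0)\,q_{n+1}. \tag{15}$$
Define
$$F_n=\Big\{f\in\mathbb C^d[[t]]:\ \big(q_{n-2k}(\partial)f^{(k)}\big)(0)=0\ \text{ for all }k\ge0\Big\}. \tag{16}$$
The $k$-th condition expresses $f^{(N+k)}(0)$ through lower derivatives. So $\dim F_n=Nd$ and $\Theta_n(0)$ is invertible.

The inclusion $\partial F_n\subset F_{n-2}$ is immediate. The inclusion $\partial F_n\subset F_{n-1}$ follows from (15) in the form
$$x^{k+1}q_{n-1-2k}=x^{k+1}q_{n-2(k+1)}+u_{n-1-2k}(0)\,x^kq_{n-2k}.$$
The derivation of (12) applies to formal series, so the elements of $F_n$ are entire functions. Theorem 1 now gives an additive transform $\hat u$ of zero.

By the condition $k=0$ in (16), the coefficients of $D_n$ at $t=0$ are those of $q_n$. The coefficient of $x^N$ in (15) then gives $\hat u_n(0)=w_n(0)-w_{n-1}(0)=u_n(0)$. Hence $\hat u=u$. ∎

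Formulas (16), (10) and (4) solve the Cauchy problem for all initial data satisfying (c).

Finitely supported data satisfy (c), because $m_n=1$ whenever $u_n(0)=0$. Truncating the initial data far enough away leaves any given finite set of Taylor coefficients unchanged. So every matrix solution agrees with a zero-seed solution on any finite set of sites, to any prescribed order in $t$. By Theorem 2, exact agreement on the whole lattice is impossible in general.

## 5 The Riccati criterion in the commutative limit

Let $d=1$. Call a maximal run of nonzero values $u_n(0)$ a *string*. For a finite string on the sites $a+1,\dots,b$ we have $M_{b+1}=M_b$. Then (14) gives $M_a=\Delta M_b$, where
$$\Delta(z)=\sum_I(-z)^{|I|}\prod_{i\in I}u_i(0).$$
The sum runs over subsets $I$ of the string with no two adjacent sites.

**Corollary 1.** *A scalar solution comes from the zero seed if and only if its strings have bounded length and $\Delta\equiv1$ for all but finitely many of them. For nonnegative data this means finite support.*

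*Proof.* Suppose that $u$ is an additive $N$-fold transform of zero. Part 3 of Theorem 2 bounds the string lengths by $2N$. By (13), the nonzero polynomials $p_n=\sum_kw_{n,k}(0)z^k$ satisfy (14). Moving to the left, they are multiplied by $\Delta$ across each string and are unchanged between strings. Their degrees are at most $N$, so at most $N$ strings have $\Delta\not\equiv1$.

Conversely, the two conditions bound the degrees of the $M_n$, and Theorem 3 applies. For nonnegative data, the coefficient of $z$ in each $\Delta$ is negative, so there are only finitely many strings. ∎

The nonnegative case thus consists of Moser's finite chains [12]. Strings with $\Delta\equiv1$ are analogues of the nilpotent Toda lattices of [15].

## 6 Periodic Darboux solutions

Let $u_{n+P}=u_n$. Identify a finitely supported sequence $\phi_n\in\mathbb C^d$ with the vector
$$\Big(\sum_k\phi_{j+kP}\,\zeta^{-k}\Big)_{j=1}^P .$$
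Then $S$ becomes a matrix polynomial in $\zeta$, $S^{-1}$ becomes one in $\zeta^{-1}$, and $S^P=\zeta$. Multiplication by $k$ becomes $-\zeta\partial_\zeta$.

Periodic banded operators thus become $Pd\times Pd$ Laurent polynomial matrices. Banded operators whose coefficients are polynomial in $n$ on each residue class become matrices over $\mathcal D=\mathbb C[\zeta^{\pm1}][\partial_\zeta]$. The spectral curve, with multiplicities, is defined by the time-independent polynomial
$$\chi_u(\lambda,\zeta)=\det(\lambda-L(\zeta)).$$
For each $\lambda\in\mathbb C$, the operator $L-\lambda=S^{-1}(1+O(S))$ is invertible over $\mathbb C((\zeta))$. Therefore
$$L(\zeta)\ \text{has no eigenvalue that is independent of }\zeta. \tag{17}$$

**Theorem 4.** *Let $u$ and $\tilde u$ be $P$-periodic $d\times d$ solutions. There is a DT from $u$ to $\tilde u$ if and only if $\chi_u=\chi_{\tilde u}$.*

The operator $W$ is not assumed periodic, and Section 7 shows that it cannot always be chosen so.

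*Proof.* Put $\mathbb K=\mathbb C(\zeta)$. In Steps 1–3 we work at $t=0$.

*Step 1: every banded intertwiner is a matrix over $\mathcal D$.* Let $\tilde LW=WL$, and let $c_nS^j$ be the lowest diagonal of $W$. The coefficient of $S^{j-1}$ gives $c_{n-1}=c_n$. Set $\sigma W=S^PWS^{-P}$. Then $(\sigma-1)W$ is again an intertwiner, lies in the same band, and has no $S^j$ term. Repeating this gives $(\sigma-1)^kW=0$ for large $k$. So the coefficients of $W$ are polynomial in $n$ on each residue class.

*Step 2: necessity.* The ring $\mathcal D$ is an Ore domain; let $\mathcal K$ be its skew field of fractions. A DT $W$ is invertible over $\mathcal K$. Otherwise it would annihilate a nonzero column, and clearing denominators would give a banded $Z\ne0$ with $WZ=0$.

The Dieudonné determinant [16] is a homomorphism from $GL_{Pd}(\mathcal K)$ to the abelianization of $\mathcal K^\times$. It is trivial on elementary matrices and sends $\operatorname{diag}(a,1,\dots,1)$ to the class of $a$. The leading coefficient in $\partial_\zeta$ defines a homomorphism $\mathcal K^\times\to\mathbb K^\times$ (compare [17]). Their composite is a homomorphism $GL_{Pd}(\mathcal K)\to\mathbb K^\times$ that extends the ordinary determinant on $GL_{Pd}(\mathbb K)$. Applying it to
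$$\lambda-\tilde L=W(\lambda-L)W^{-1},\qquad\lambda\in\mathbb C,$$
gives $\chi_{\tilde u}=\chi_u$.

*Step 3: sufficiency at $t=0$.* Let $L=L_s+L_\nu$ be the Jordan decomposition of $L(\zeta)$ over $\mathbb K$, with $L_s$ semisimple and $L_\nu$ nilpotent. We remove $L_\nu$ by conjugating with a differential operator.

For each irreducible factor $f$ of $\chi_u$ in $\mathbb K[\lambda]$, the corresponding primary subspace of $\mathbb K^{Pd}$ is a vector space over the field $\mathbb K_f=\mathbb K[\lambda]/(f)$. On it, $L_s$ acts as the scalar $\lambda$ and $L_\nu$ is $\mathbb K_f$-linear. Choose a $\mathbb K_f$-basis in which $L_\nu$ is a Jordan matrix with entries $0$ and $1$.

The derivation $\partial_\zeta$ extends uniquely to $\mathbb K_f$, and $\partial_\zeta\lambda\ne0$ by (17). Let $\nabla$ act on coordinates in the chosen basis as $(\partial_\zeta\lambda)^{-1}\partial_\zeta$. Doing this for every $f$ defines a first-order matrix differential operator over $\mathbb K$ with
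$$[\nabla,L_s]=1,\qquad[\nabla,L_\nu]=0 .$$
The series $G=\exp(L_\nu\nabla)$ terminates, so $G$ is an invertible matrix over $\mathbb K[\partial_\zeta]$. Since $[L_\nu\nabla,L_s]=L_\nu$ commutes with $L_\nu\nabla$,
$$GL_sG^{-1}=L_s+L_\nu=L .$$

Construct $\tilde G$ from $\tilde L$ in the same way. The semisimple matrices $L_s$ and $\tilde L_s$ have the same characteristic polynomial. Hence $\tilde L_s=HL_sH^{-1}$ for some $H\in GL_{Pd}(\mathbb K)$. Put
$$W_0=\delta(\zeta)\,\tilde GHG^{-1},$$
where the nonzero scalar polynomial $\delta$ clears denominators on the left. Then $W_0$ is banded and $\tilde LW_0=W_0L$.

Clearing denominators in $W_0^{-1}$ gives a banded $W'$ such that $W'W_0$ is a nonzero scalar polynomial in $S^P$. Such a polynomial annihilates no nonzero banded operator. Hence $W_0Z\ne0$ for every banded $Z\neq0$.

*Step 4: time evolution.* Work on a disc in $t$ where both solutions are analytic. Solve
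$$\dot U=B(\zeta,t)U,\qquad \dot V=A(\zeta,t)V,\qquad U(0)=V(0)=1 .$$
The matrices $U^{\pm1}$ are entire in $\zeta$, and $V^{\pm1}$ are entire in $1/\zeta$. The Lax equation gives $L(t)=UL(0)U^{-1}$, and hence $V=Ue^{tL(0)^2}$. Since $W_0e^{tL(0)^2}=e^{t\tilde L(0)^2}W_0$, we may define
$$W(t)=\tilde UW_0U^{-1}=\tilde VW_0V^{-1}. \tag{18}$$

Write $W(t)$ as a polynomial in $\zeta\partial_\zeta$. Its coefficients are holomorphic for $\zeta\neq0$. The first expression in (18) bounds their pole order at $\zeta=0$ by that of $W_0$, and the second does the same at $\zeta=\infty$. So they are Laurent polynomials, and $W(t)$ is banded. The first expression also gives (5). ∎

For $u=0$ we have $\chi_u=(\lambda^P-\zeta^{-1})^d$. Combining Theorems 2, 3 and 4 gives the following.

**Corollary 2.** *A $P$-periodic matrix solution is an additive transform of zero if and only if $\chi_u=(\lambda^P-\zeta^{-1})^d$. Every such solution is rational in $t$.*

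Rationality holds because a single non-rational field would be repeated at infinitely many sites.

For general seeds, additive transformations have a further invariant. The matrix $\Sigma=u_1+\dots+u_P$ is conserved by (1).

**Theorem 5.** *Let $u,\tilde u$ be as in Theorem 4, and suppose that $\Sigma$ has $d$ distinct eigenvalues. There is an additive DT from $u$ to $\tilde u$ if and only if $\chi_{\tilde u}=\chi_u$ and $\tilde\Sigma=\Sigma$.*

*Proof.* Conjugate both solutions by a constant matrix so that $\Sigma$ is diagonal, and set $t=0$. We first find a periodic formal series $K=1+k^{(1)}_nS^2+k^{(2)}_nS^4+\cdots$ such that
$$K^{-1}LK=\Lambda(S)=S^{-1}+P^{-1}\Sigma S+\Lambda_3S^3+\cdots$$
has constant diagonal coefficients.

Conjugation by $1+k_nS^{2j}$ adds $k_{n-1}-k_n$ to the coefficient of $S^{2j-1}$. A periodic $k_n$ can therefore replace that coefficient by its mean. For $j\ge2$, conjugation by $1+kS^{2j-2}$ with constant $k$ then adds $P^{-1}[\Sigma,k]$, which can remove the off-diagonal part. Neither step changes lower coefficients, so induction on $j$ gives $K$.

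The eigenvalues of $L(\zeta)$ are the series $\Lambda_{ii}(s)$ with $s^P=\zeta$. They are distinguished by their first two terms. So they are simple, and $\chi_u$ and $\Sigma$ together determine $\Lambda$.

Suppose that both invariants agree. Then $\tilde KK^{-1}=1+O(S^2)$ solves the linear system $\tilde L(\zeta)W=WL(\zeta)$ over $\mathbb C((\zeta))$. The solution space has a basis of polynomial matrices. Expand $\tilde KK^{-1}$ in this basis and truncate the coefficients at high order. This gives a banded periodic intertwiner $1+O(S)$.

Its even diagonals also form an intertwiner, because $L$ and $\tilde L$ have only odd diagonals. Multiplying by $S^{-2N}$, with $N$ a large multiple of $P$, puts it in the form (6). The evolution (18) preserves this form: $U=1+O(S^2)$ contains only even powers of $S$, and $V$ contains only nonpositive powers.

Conversely, let $W$ be an additive DT. Theorem 4 gives $\chi_{\tilde u}=\chi_u$. Diagonalize $L$ and $\tilde L$ over a finite extension of $\mathbb K$, with eigenvalues $\lambda_i$. By Step 1, the entries of $W$ are differential operators, and $\lambda_iW_{ik}=W_{ik}\lambda_k$. For $i\ne k$, the leading coefficient shows that $W_{ik}=0$. By (17), an operator commuting with $\lambda_i$ has order zero. Hence $W$ contains no $\partial_\zeta$ and is periodic. Summing (4) over a period gives $\tilde\Sigma=\Sigma$. ∎

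## 7 Exact solutions

### 7.1 One-fold solutions

For $N=1$, formula (10) reads $w_n=-\dot\Phi_n\Phi_n^{-1}$. Take any elements $C_n\in\mathcal A$ with $C_{n-1}C_n=C_{n-2}C_n=0$. Then $\Phi_n=1+tC_n$ is a chain over zero, with $\alpha_n=\beta_n=C_n$. It gives
$$u_n=C_{n-1}(1+tC_{n-1})^{-1}-C_n(1+tC_n)^{-1}. \tag{19}$$

If $C\neq0$ is a matrix with $C^2=0$, the choice $C_n=-nC$ gives the constant solution $u_n=C$, with $W=S^{-2}+nC$. No periodic DT links $0$ to this solution. Indeed, the Floquet matrix of zero is semisimple, whereas that of $u_n=C$ has the nonzero nilpotent part $CS$.

For an irreducible example take $d=3$, and extend the following vectors with period $4$:
$$y_1=(1,0,0),\quad y_2=(0,1,0),\quad y_3=(0,0,1),\quad y_4=(1,1,1),$$
$$c_1=(1,-1,0)^T,\quad c_2=(0,1,-1)^T,\quad c_3=(0,0,1)^T,\quad c_4=(1,0,0)^T .$$
They satisfy $y_nc_n=1$, $y_{n-1}c_n=y_{n-2}c_n=0$ and $y_{n+1}c_n=\pm1$. Put $\Pi_n=c_ny_n$ and $C_n=\Pi_n/a_n$, with arbitrary nonzero numbers $a_n$. Then (19) becomes
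$$u_n=\frac{\Pi_{n-1}}{t+a_{n-1}}-\frac{\Pi_n}{t+a_n}.$$
No field vanishes. The products $\Pi_k\Pi_{k-1}\cdots\Pi_j=\pm c_ky_j$ span all $3\times3$ matrices. So when consecutive $a_n$ are distinct, the fields have no common proper invariant subspace.

Periodic $a_n$ give solutions of the kind described in Corollary 2. The choice $a_n=i-n$ gives a travelling pulse with $u_{n+4}(t+4)=u_n(t)$. It is regular for real $t$ and decays like $|n-t|^{-1}$.

### 7.2 Two-fold solutions

Let $f=C_0+e^{t\Lambda_1}C_1+e^{t\Lambda_2}C_2$ with constant matrices $C_j,\Lambda_j$, and let $\dot h=f$. The rows
$$\Phi_n=(e^{t\Lambda_1},e^{t\Lambda_2})\ \ (n\le0),\quad \Phi_1=(f,\dot f),\quad \Phi_2=(1,f),\quad \Phi_3=(1,h),\quad \Phi_n=(1,t)\ \ (n\ge4)$$
satisfy (11). When their Wronski matrices are invertible, (10) gives a solution supported on the sites $1,\dots,4$, with
$$u_4=\dot ff^{-1},\qquad u_3=\ddot f\dot f^{-1}-\dot ff^{-1}.$$
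This recovers open chains of the type studied in [8, 12] as two-fold transforms of zero.

## 8 Conclusion

We have determined all additive Darboux transformations of the noncommutative Langmuir lattice, without any assumption on the seed. For matrix fields, the solutions reached from zero are exactly those whose Riccati products are rational of bounded degree. For periodic matrix fields, Darboux orbits are exactly the level sets of the spectral polynomial.

Two questions remain open. One is to find the complete invariant of additive transformations for nonzero periodic seeds when $\Sigma$ has a multiple eigenvalue. The other is to find the best bound in part 2 of Theorem 2.
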